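\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Rbb}{\mathbb R}

\title{The Square-Root Ceiling: Shannon Inequalities and Share Size
Trade-offs for Secret Sharing on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a secret sharing scheme for a graph, a set of vertices recovers the
secret if it contains an edge and learns nothing otherwise. Every graph
on $n$ vertices has a scheme with shares $O(n/\log n)$ times as long as
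the secret. We show that Shannon inequalities cannot prove this bound
to be nearly optimal: for no graph do they give a lower bound above
$2\sqrt n$. More generally, they are consistent with share sizes $2d_v$
whenever the weights $d_v\geq1$ satisfy
\[
  d_u\cdot d_v\geq n\qquad\text{for every edge }uv.
\]

The exponent of $n$ in this condition is optimal. We construct
bipartite graphs for which shares of size $n^{o(1)}$ on one side force
shares of size $n^{1-o(1)}$ on the other side, in every scheme.

The same argument determines the cost of conditional disclosure of
secrets for the index predicate when the owner of the $N$-bit database
may reuse the common randomness without restriction. The optimal
product of the two message sizes is of order $N$, so nonlinear
protocols and long secrets save at most a constant factor.
\end{abstract}

\section{Introduction}

A perfect secret sharing scheme gives each participant a random share
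in such a way that qualified coalitions can compute a secret, while the
shares of any other coalition are independent of it. The \emph{size} of
a share is its entropy divided by the entropy of the secret. The
standard way to bound the sizes from below, going back to Capocelli, De
Santis, Gargano and Vaccaro \cite{CSGV93}, is to combine the two
requirements with the Shannon inequalities. Csirmaz \cite{Csi97} used
this method to obtain the bound $\Omega(n/\log n)$ for an access
structure with $n$ participants, and showed that it can never give more
than $n$. Williamson \cite{Wil26} recently reached this ceiling up to a
constant factor. Ceilings for larger families of inequalities were
found in \cite{BO11,MPY16}. In this article we show that for access
structures defined by graphs the ceiling is polynomially lower.

\subsection{Shannon inequalities for graphs}

A graph $G$ defines the access structure in which a set of vertices is
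qualified if it contains an edge. By a theorem of Erd\H os and Pyber
\cite{EP97}, a graph on $n$ vertices has a scheme with shares of size
$O(n/\log n)$. In the other direction, Shannon inequalities give
unbounded lower bounds \cite{Dij95,BSSV97}; for instance, they give the
exact value $\frac12\log n$ for the hypercube \cite{Csi15}. Could a
better choice of the graph push this method to $n^{1-o(1)}$, and so
prove that the Erd\H os--Pyber bound is nearly optimal?

This is a question about polymatroids. Call a polymatroid on the
vertices and the secret a \emph{$G$-polymatroid} if it satisfies the
equations that express reconstruction and privacy, with the rank of the
secret normalized to one. Whatever follows from these equations and the
Shannon inequalities holds for every $G$-polymatroid $f$. Hence the
best bound on the largest share that the method can give is
\[
  \kappa(G):=\min_f\ \max_v f(v),
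\]
in the notation of \cite{MP10}. As far as we know, the only general
upper bounds on $\kappa(G)$ below Csirmaz's ceiling were those supplied
by actual schemes. Our first result answers the question in the
negative, see Theorem~\ref{th:ceiling} and Corollary~\ref{cor:ceiling}.

\begin{theoremA}\label{th:A}
  Let $G$ be a graph on $n$ vertices, and let $d_v\geq1$ be real
  weights such that $d_ud_v\geq n$ for every edge $uv$. Then there is a
  $G$-polymatroid $f$ with $f(v)\leq 2d_v$ for all vertices $v$. In
  particular,
  \[
    \kappa(G)\leq2\sqrt n .
  \]
\end{theoremA}

For the sum of all share sizes the ceiling is $2n^{3/2}$. Beimel, G\'al
and Paterson \cite{BGP97} proved a lower bound of this order for linear
schemes, so Shannon inequalities cannot improve their bound by more
than a constant factor.

Csirmaz's ceiling is witnessed by a concave quadratic function of the
cardinality of a coalition. We keep the quadratic function and replace
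the cardinality by a rank of transversal type, which measures how many
vertices the coalition covers by its neighborhoods.

\subsection{Unequal shares}

For a bipartite graph, Theorem~\ref{th:A} provides a polymatroid with
ranks at most $\rho$ on one side and at most $4n/\rho$ on the other,
for any $\rho$ between $2$ and $2n$. Near the ends of this hyperbola
the method does attain its ceiling, see Theorem~\ref{th:unequal}.

\begin{theoremA}\label{th:B}
  For all integers $n\geq4$ and $\rho\geq1$ there is an explicit
  bipartite graph $G$ on $n$ vertices with the following property. In
  every $G$-polymatroid, and hence in every scheme for $G$, if all
  shares on the right have size at most $\rho$, then some share on the
  left has size at least
  \[
    n\cdot2^{-10\sqrt{\log n\,\cdot\,\log(\rho\log n)}} .
  \]
\end{theoremA}

For $\rho=n^{o(1)}$ this is $n^{1-o(1)}$. Consequently, the hypothesis
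$d_ud_v\geq n$ in Theorem~\ref{th:A} cannot be relaxed to
$d_ud_v\geq n^{1-\varepsilon}$ for any fixed $\varepsilon>0$.

Two questions are not resolved here. We do not prove that $\kappa(G)$
can be of order $\sqrt n$, that is, that the ceiling is attained when
all weights are equal. Nor do we determine the true worst-case share
size for graphs: the polymatroids in Theorem~\ref{th:A} are not claimed
to be entropic.

\subsection{Conditional disclosure of secrets with reused randomness}

In conditional disclosure of secrets \cite{GIKM00} for the index
predicate, Alice has a set $x\subset\set{0,\dots,N-1}$ and Bob has an
index $y$. They share a secret and some randomness, and each sends one
message to a referee who knows $x$ and $y$. The referee should learn
the secret if $y\in x$ and nothing otherwise. For protocols with linear
reconstruction the optimal product of the two message sizes is of order
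$N$, as shown by Gay, Kerenidis and Wee \cite{GKW15}. Liu,
Vaikuntanathan and Wee \cite{LVW17} found a nonlinear protocol in which
both messages have size $N^{o(1)}$.

Applications to secret sharing call for \emph{robust} protocols, which
stay private when several messages are computed from the same
randomness, see Applebaum, Beimel, Nir and Peter \cite{ABNP20}. The
linear protocol can be made robust against any number of Alice's
messages at no cost. We show that under this requirement nonlinear
protocols lose their entire advantage. Precise definitions are given in
Section~\ref{s:cds}.

\begin{theoremA}\label{th:C}
  If a protocol for the index predicate is private for any number of
  Alice's messages, then the sizes $\ell$ and $\rho$ of the messages of
  Alice and Bob satisfy
  \[
    \ell\cdot(\rho+1)\geq N/40 ,
  \]
  whatever the length of the secret. A linear protocol achieves
  $\ell\leq\lceil N/\rho\rceil$ for every integer $1\leq\rho\leq N$.
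  In particular, the optimal size of the longer message is
  $\Theta(\sqrt N)$.
\end{theoremA}

\subsection{Structure of the article}

Section~\ref{s:prelim} eliminates the secret from the problem and
leaves a single strengthened form of submodularity. In
Section~\ref{s:rank} we define the covering rank of a weighted graph
and prove Theorem~\ref{th:A}. Section~\ref{s:lattice} contains a lower
bound for incidence graphs of lattice points and hyperplanes.
Theorems~\ref{th:B} and~\ref{th:C} are derived from it in
Section~\ref{s:applications}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and conventions}

Logarithms are binary, and $[m]:=\set{0,\dots,m-1}$. We identify an
element with the corresponding singleton and write $S+a$ for
$S\cup\set a$. Random variables take finitely many values.

For a real function $f$ on the subsets of a finite set we write
\begin{align*}
  f(X|Z)&:=f(X\cup Z)-f(Z),\\
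  f(X:Y|Z)&:=f(X|Z)-f(X|Y\cup Z).
\end{align*}
The second expression is symmetric in $X$ and $Y$. The function $f$ is
a \emph{polymatroid} if $f(\emptyset)=0$ and both expressions are always
non-negative; these are the Shannon inequalities. It is well known that
it suffices to check
\[
  f(a|S)\geq0\quad\text{and}\quad f(a:b|S)\geq0
\]
for distinct elements $a,b\notin S$.

Graphs are finite and simple. For a graph $G=(V,E)$ and $T\subset V$ we
denote by $\Gamma(T)$ the set of vertices that have a neighbor in $T$.
We put $\chi(S):=1$ if $S$ contains an edge, and $\chi(S):=0$ if $S$ is
independent.

\subsection{Schemes and strict polymatroids}

A \emph{scheme} for $G$ consists of a non-constant random variable
$X_s$, the secret, and shares $X_v$, $v\in V$. The shares of a set $S$
must determine $X_s$ if $\chi(S)=1$, and must be independent of $X_s$
if $\chi(S)=0$. Dividing all joint entropies by $H(X_s)$ gives an
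object of the following kind.

\begin{definition}
  A \emph{$G$-polymatroid} is a polymatroid $f$ on $V+s$ such that
  $f(s|S)=1-\chi(S)$ for every $S\subset V$.
\end{definition}

It is more convenient to condition everything on the secret.

\begin{definition}
  A \emph{crossing} is a triple $(S,a,b)$ such that $ab$ is an edge,
  $a,b\notin S$, and both $S+a$ and $S+b$ are independent. A
  polymatroid $g$ on $V$ is \emph{strict} if
  \[
    g(a:b|S)\geq1\qquad\text{for every crossing }(S,a,b).
  \]
\end{definition}

The next lemma is a standard reformulation, compare \cite{Csi97}.

\begin{lemma}\label{l:strict}\leavevmode
  \begin{enumerate}[label=(\roman*)]
  \item\label{i:down} If $f$ is a $G$-polymatroid, then $g(S):=f(S|s)$
    is a strict polymatroid.
  \item\label{i:up} If $g$ is a strict polymatroid, then the formulas
    \[
      f(S):=g(S)+\chi(S),\qquad f(S+s):=g(S)+1\qquad(S\subset V)
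    \]
    define a $G$-polymatroid.
  \end{enumerate}
  In both cases $f(v)=g(v)$ for all $v\in V$.
\end{lemma}

\begin{proof}
  Let $a,b\notin S$ be distinct vertices. The function $\chi$ is
  monotone with values $0$ and $1$. Hence $\chi(a:b|S)$ is negative
  exactly when $S+a$ and $S+b$ are independent and $S+a+b$ is not.
  This says that $(S,a,b)$ is a crossing, and then $\chi(a:b|S)=-1$.

  (i) Conditioning preserves the Shannon inequalities, so $g$ is a
  polymatroid. We have $f(s)=1$, whence $g(S)=f(S)-\chi(S)$. At a
  crossing this gives $g(a:b|S)=f(a:b|S)+1\geq1$.

  (ii) Clearly $f(\emptyset)=0$, $f$ is monotone and
  $f(s|S)=1-\chi(S)$. The remaining inequalities are of three kinds:
  \begin{align*}
    f(a:b|S)&=g(a:b|S)+\chi(a:b|S),\\
    f(a:b|S+s)&=g(a:b|S),\\
    f(a:s|S)&=\chi(S+a)-\chi(S).
  \end{align*}
  The first quantity is non-negative because $g$ is strict, the second
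  because $g$ is a polymatroid, and the third because $\chi$ is
  monotone.

  The last assertion holds since $\chi(v)=0$.
\end{proof}

\section{Covering rank and the ceiling}\label{s:rank}

Throughout this section $G=(V,E)$ is a graph on $n$ vertices with real
weights $d_v\geq1$.

\subsection{Covering rank}

For $T\subset S\subset V$ define
\[
  c(S,T):=|S\cup\Gamma(T)|+\sum_{v\in S\setminus T}(d_v-1).
\]
The \emph{covering rank} of $S$ is
\[
  r(S):=\min_{T\subset S}c(S,T).
\]
We call $T$ \emph{optimal} for $S$ if it attains the minimum.

\begin{remark}
  For integer weights this is the deficiency formula of matching theory
  \cite{Ore55}. Let each $v\in S$ claim itself and at most $d_v-1$ of
  its neighbors. Then $r(S)$ is the largest possible number of claimed
  vertices. We use only the formula.
\end{remark}

\begin{lemma}\label{l:uncross}
  Let $T\subset S$ and $T'\subset S'$, and put
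  \[
    X:=S\cup\Gamma(T),\quad X':=S'\cup\Gamma(T'),\quad
    Y:=(S\cap S')\cup\Gamma(T\cap T').
  \]
  Then
  \begin{align*}
    c(S,T)+c(S',T')
    &=c(S\cup S',T\cup T')+c(S\cap S',T\cap T')\\
    &\quad+|(X\cap X')\setminus Y| .
  \end{align*}
\end{lemma}

\begin{proof}
  The sum over $S\setminus T$ is the sum over $S$ minus the sum over
  $T$, so the weights contribute equally to both sides. For the
  cardinalities, use $|X|+|X'|=|X\cup X'|+|X\cap X'|$ together with
  \[
    X\cup X'=(S\cup S')\cup\Gamma(T\cup T')
    \quad\text{and}\quad Y\subset X\cap X'.\qedhere
  \]
\end{proof}

\begin{proposition}\label{p:rank}
  The covering rank is a polymatroid. It satisfies $r(S)\leq n$ for all
  $S\subset V$ and $r(v)\leq d_v$ for all $v\in V$.
\end{proposition}

\begin{proof}
  Clearly $r(\emptyset)=0$. If $S\subset S'$ and $T'$ is optimal for
  $S'$, then
  \[
    r(S)\leq c(S,T'\cap S)\leq c(S',T')=r(S'),
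  \]
  because all the numbers $d_v-1$ are non-negative.
  Lemma~\ref{l:uncross}, applied with optimal $T$ and $T'$, gives
  \[
    r(S)+r(S')\geq r(S\cup S')+r(S\cap S')
  \]
  for arbitrary $S$ and $S'$. Finally, $c(S,S)\leq n$ and
  $c(v,\emptyset)=d_v$.
\end{proof}

\subsection{Behavior at a crossing}

The covering rank need not be strict. However, where strictness fails,
both endpoints of the edge raise the rank by their full weight.

\begin{proposition}\label{p:alternative}
  For every crossing $(S,a,b)$ at least one of the following holds:
  \begin{enumerate}[label=(\roman*)]
  \item\label{i:overlap} $r(a:b|S)\geq1$;
  \item\label{i:full} $r(a|S)=d_a$ and $r(b|S)=d_b$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Since $S+a$ and $S+b$ are independent, neither $a$ nor $b$ belongs to
  $S\cup\Gamma(S)$. Let $T$ be optimal for $S+a$ and let $T'$ be
  optimal for $S+b$.

  Suppose that $a\in T$, and apply Lemma~\ref{l:uncross} to the pairs
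  $(S+a,T)$ and $(S+b,T')$. The vertex $b$ lies in $X$ because it is a
  neighbor of $a$, and it lies in $X'$ because $b\in S+b$. On the other
  hand, $T\cap T'\subset S$, so $Y\subset S\cup\Gamma(S)$ and
  $b\notin Y$. Therefore
  \[
    r(S+a)+r(S+b)\geq r(S+a+b)+r(S)+1,
  \]
  which is~\ref{i:overlap}. The case $b\in T'$ is symmetric.

  In the remaining case $T$ and $T'$ are subsets of $S$. Then
  $a\notin S\cup\Gamma(T)$, and
  \[
    r(S+a)=c(S+a,T)=c(S,T)+1+(d_a-1)\geq r(S)+d_a .
  \]
  Also $r(a|S)\leq r(a)\leq d_a$ by Proposition~\ref{p:rank}. Thus
  $r(a|S)=d_a$, and in the same way $r(b|S)=d_b$.
\end{proof}

\subsection{A quadratic transformation}

We now bend the covering rank by a concave function. This turns large
increments into a gain in submodularity, and keeps the gain that was
already there.

\begin{lemma}\label{l:bend}
  Let $r$ be a polymatroid with values in the interval $[0,n]$. Then
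  \[
    g(S):=2r(S)-\frac{r(S)^2}{2n}
  \]
  is a polymatroid, and for all distinct $a,b\notin S$
  \[
    g(a:b|S)\geq\max\set{r(a:b|S),\ \frac{r(a|S)\cdot r(b|S)}{n}} .
  \]
\end{lemma}

\begin{proof}
  The function $\varphi(x):=2x-x^2/(2n)$ vanishes at $0$ and increases
  on $[0,n]$. Hence $g(\emptyset)=0$ and $g$ is monotone, and it
  remains to prove the displayed inequality. Put
  \[
    x:=r(S),\quad\alpha:=r(a|S),\quad\beta:=r(b|S),\quad
    \delta:=r(a:b|S),
  \]
  and let $y:=r(S+a+b)=x+\alpha+\beta-\delta$. Then $y\leq n$ and
  $0\leq\delta\leq\min\set{\alpha,\beta}\leq n$. Direct computation
  gives
  \begin{align*}
    \varphi(x+\alpha)+\varphi(x+\beta)-\varphi(x)
      -\varphi(x+\alpha+\beta)&=\frac{\alpha\beta}{n},\\
    \varphi(y+\delta)-\varphi(y)
      &=\delta\Bigl(2-\frac yn\Bigr)-\frac{\delta^2}{2n}.
  \end{align*}
  The two left-hand sides add up to $g(a:b|S)$, so
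  \[
    g(a:b|S)\geq\frac{\alpha\beta}{n}+\delta-\frac{\delta^2}{2n}.
  \]
  The right-hand side is at least $\delta$ because
  $\delta^2\leq\alpha\beta$. It is at least $\alpha\beta/n$ because
  $\delta\leq n$.
\end{proof}

\subsection{The ceiling}

\begin{theorem}\label{th:ceiling}
  If $d_ud_v\geq n$ for every edge $uv$, then there is a
  $G$-polymatroid $f$ with $f(v)\leq2d_v$ for all $v\in V$.
\end{theorem}

\begin{proof}
  Let $g$ be obtained from the covering rank by Lemma~\ref{l:bend},
  which applies by Proposition~\ref{p:rank}. Let $(S,a,b)$ be a
  crossing. In case~\ref{i:overlap} of Proposition~\ref{p:alternative}
  we have $g(a:b|S)\geq r(a:b|S)\geq1$. In case~\ref{i:full} we have
  $g(a:b|S)\geq d_ad_b/n\geq1$. Thus $g$ is strict. Moreover,
  $g(v)\leq2r(v)\leq2d_v$. Now apply Lemma~\ref{l:strict}\ref{i:up}.
\end{proof}

\begin{corollary}\label{cor:ceiling}\leavevmode
  \begin{enumerate}[label=(\roman*)]
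  \item Every graph on $n$ vertices satisfies $\kappa(G)\leq2\sqrt n$.
  \item If $G$ is bipartite and $2\leq\rho\leq2n$, then some
    $G$-polymatroid has ranks at most $\rho$ on the right vertices and
    at most $4n/\rho$ on the left vertices.
  \item If $G$ has a vertex cover of size $\tau\geq1$, then some
    $G$-polymatroid satisfies $\sum_vf(v)\leq4n\sqrt\tau$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (i) take all weights equal to $\sqrt n$. For (ii) take $\rho/2$
  on the right and $2n/\rho$ on the left. For (iii) take $n/\sqrt\tau$
  on the cover and $\sqrt\tau$ elsewhere.
\end{proof}

This proves Theorem~\ref{th:A}.

\section{Lower bounds from lattice configurations}\label{s:lattice}

\subsection{Ordered configurations}

\begin{definition}
  An \emph{ordered configuration} consists of a finite non-empty set
  $L\subset\Zbb^m$, non-zero vectors $u_1,\dots,u_D\in\Zbb^m$, and
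  linear forms $\lambda_1,\dots,\lambda_D\colon\Zbb^m\to\Zbb$ such that
  \[
    \lambda_j(u_j)=0\quad\text{for all }j,\qquad
    \lambda_j(u_i)>0\quad\text{for all }i<j .
  \]
  Its \emph{graph} is the bipartite graph with left part $L$ and right
  part
  \[
    R:=\set{(j,c)\ :\ 1\leq j\leq D,\ c\in\lambda_j(L)},
  \]
  in which $a\in L$ is joined to the $D$ vertices
  $b_j(a):=(j,\lambda_j(a))$. Its \emph{boundary ratio} is
  \[
    \theta:=\max_j\frac{|\set{a\in L\ :\ a-u_j\notin L}|}{|L|}.
  \]
\end{definition}

The lower bound uses only those crossings in which $S$ lies in the left
part. We say that a polymatroid $g$ on $L\cup R$ is \emph{left-strict}
if
\[
  g(a:b|U)\geq1\qquad\text{whenever }
  b\in R,\ a\in\Gamma(b),\ U\subset L\setminus\Gamma(b).
\]
Every strict polymatroid is left-strict.

\subsection{The trade-off inequality}

Summing conditional informations along nested sets is the usual tool in
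this subject, see \cite{BSSV97,Csi97}. Here we split the contribution
of each edge into two terms. One telescopes at its left endpoint, and
the other telescopes along a lattice line.

\begin{proposition}\label{p:tradeoff}
  Let $g$ be a left-strict polymatroid on the graph of an ordered
  configuration. If $g(a)\leq\ell$ for all $a\in L$ and $g(b)\leq\rho$
  for all $b\in R$, then
  \[
    \ell\geq D\cdot(1-\theta\rho).
  \]
\end{proposition}

\begin{proof}
  For $a\in L$ and $0\leq j\leq D$, let $U_j(a)$ be the set of points
  of $L$ of the form
  \[
    a-(m_1u_1+\dots+m_ju_j),
  \]
  where the $m_i$ are non-negative integers, not all zero. Then
  \[
    \emptyset=U_0(a)\subset U_1(a)\subset\dots\subset U_D(a).
  \]
  On $U_{j-1}(a)$ the form $\lambda_j$ is strictly smaller than
  $\lambda_j(a)$, so this set contains no neighbor of $b:=b_j(a)$.
  Using left-strictness and then submodularity, we obtain
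  \begin{align}
    1&\leq g\bigl(a|U_{j-1}(a)\bigr)-g\bigl(a|U_{j-1}(a)+b\bigr)\notag\\
     &\leq g\bigl(a|U_{j-1}(a)\bigr)-g\bigl(a|U_{j}(a)+b\bigr)
      =P_j(a)+Q_j(a),\label{eq:split}
  \end{align}
  where
  \begin{align*}
    P_j(a)&:=g\bigl(a|U_{j-1}(a)\bigr)-g\bigl(a|U_j(a)\bigr),\\
    Q_j(a)&:=g\bigl(a:b_j(a)\,|\,U_j(a)\bigr).
  \end{align*}
  For a fixed point $a$ the terms $P_j(a)$ telescope, and
  \begin{equation}\label{eq:P}
    \sum_{j=1}^DP_j(a)\leq g(a)\leq\ell .
  \end{equation}

  Next fix $j$ and a coset of $\Zbb u_j$ that meets $L$. List its
  points in $L$ as $a_1,\dots,a_k$, in the direction of $u_j$. Since
  $\lambda_j(u_j)=0$, the vertex $b:=b_j(a_t)$ is the same for all $t$.
  The difference $a_{t+1}-a_t$ is a positive multiple of $u_j$, and
  therefore
  \[
    U_j(a_t)+a_t\subset U_j(a_{t+1}).
  \]
  For $t<k$ it follows that
  \begin{align*}
    Q_j(a_t)&=g\bigl(b|U_j(a_t)\bigr)-g\bigl(b|U_j(a_t)+a_t\bigr)\\
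    &\leq g\bigl(b|U_j(a_t)\bigr)-g\bigl(b|U_j(a_{t+1})\bigr),
  \end{align*}
  while $Q_j(a_k)\leq g(b|U_j(a_k))$. Hence
  $\sum_tQ_j(a_t)\leq g(b)\leq\rho$. The first point of each coset
  satisfies $a_1-u_j\notin L$, so at most $\theta|L|$ cosets meet $L$.
  Thus
  \begin{equation}\label{eq:Q}
    \sum_{a\in L}Q_j(a)\leq\theta\rho\,|L| .
  \end{equation}

  Summing \eqref{eq:split} over all $a$ and $j$, and using \eqref{eq:P}
  and \eqref{eq:Q}, we get $D|L|\leq\ell|L|+D\theta\rho|L|$.
\end{proof}

\subsection{Examples: two families of boxes}

In both examples $L$ is a box in $\Zbb^m$. If its sides contain
$n_1,\dots,n_m$ points and $u$ has coordinates $u^1,\dots,u^m$, then
the fraction of points $a\in L$ with $a-u\notin L$ is at most
$\sum_i|u^i|/n_i$.

The first family keeps the whole graph small. It places the directions
on a strictly convex surface, an idea that comes from Behrend
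\cite{Beh46} and also underlies the dense graphs of Alon, Moitra and
Sudakov \cite{AMS12}.

\begin{lemma}\label{l:paraboloid}
  For all integers $k\geq1$ and $C,M\geq2$ there is an ordered
  configuration with
  \[
    D=C^k,\qquad\theta\leq\frac{k+2}{M},\qquad
    |L|=k(MC)^{k+2},\qquad |R|\leq4kMC^{k+2}\leq|L| .
  \]
\end{lemma}

\begin{proof}
  Let $L:=[M]\times[MC]^k\times[MkC^2]$, and write its points as
  $(p,q,h)$ with $q\in\Zbb^k$. For $y\in[C]^k$ put
  \[
    u_y:=\bigl(1,\,y,\,|y|^2\bigr),\qquad
    \lambda_y(p,q,h):=|y|^2p-2\langle y,q\rangle+h,
  \]
  where $|y|$ is the Euclidean norm. Then $\lambda_y(u_z)=|y-z|^2$, so
  any enumeration of $[C]^k$ gives an ordered configuration. Each
  coordinate of $u_y$ is at most $1/M$ times the corresponding side,
  which bounds $\theta$. On $L$ we have $|\lambda_y|<2MkC^2$, which
  bounds $|R|$. The last inequality holds because $M^{k+1}\geq4$.
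\end{proof}

The second family keeps only the right part small.

\begin{lemma}\label{l:cube}
  For all integers $D,M\geq1$ there is an ordered configuration with
  $D$ directions, $\theta\leq2/M$ and $|R|=D(2M-1)$.
\end{lemma}

\begin{proof}
  Let $L:=[M]^{D+1}$, with coordinates $p_0,\dots,p_D$ and standard
  basis vectors $e_0,\dots,e_D$. Put $u_j:=e_0+e_j$ and
  $\lambda_j:=p_0-p_j$. Then $\lambda_j(u_j)=0$, and $\lambda_j(u_i)=1$
  for $i\neq j$. Each $u_j$ has two non-zero coordinates, both equal to
  $1$, and each $\lambda_j$ takes $2M-1$ values on $L$.
\end{proof}

\section{Applications}\label{s:applications}

\subsection{Optimality of the product condition}

The following statement is Theorem~\ref{th:B}.

\begin{theorem}\label{th:unequal}
  Let $n\geq4$ and $\rho\geq1$ be integers, and put $\nu:=\log n$ and
  $\mu:=\log(\rho\log n)$. There is a bipartite graph $G$ on $n$
  vertices such that every $G$-polymatroid $f$ with $f(b)\leq\rho$ for
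  all right vertices $b$ has a left vertex $a$ with
  \[
    f(a)\geq n\cdot2^{-10\sqrt{\nu\mu}} .
  \]
\end{theorem}

\begin{proof}
  We may add isolated vertices, so it is enough to use at most $n$
  vertices. By Lemma~\ref{l:strict}\ref{i:down} we may replace $f$ by a
  strict polymatroid $g$. Note that $\mu\geq1$. If $\nu<100\mu$, then
  the required bound is less than $1$, and a single edge $ab$ suffices,
  since $g(a)\geq g(a:b|\emptyset)\geq1$.

  Assume now that $\nu\geq100\mu$, and set
  \[
    k:=\bigl\lfloor\sqrt{\nu/\mu}\bigr\rfloor,\qquad
    M:=2(k+2)\rho,\qquad
    x:=\frac1M\Bigl(\frac n{2k}\Bigr)^{1/(k+2)},\qquad
    C:=\lfloor x\rfloor .
  \]
  Then $k\geq10$ and $2(k+2)\leq2\sqrt\nu+4\leq\nu$. Hence both $M$ and
  $2k$ are at most $\rho\nu=2^\mu$. Since $\nu\geq k^2\mu$, we get
  \[
    \log x\geq\frac{\nu-\mu}{k+2}-\mu\geq(k-3)\mu\geq1 .
  \]
  In particular, $C\geq2$ and $C\geq x/2$.

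  Let $G$ be the graph of the configuration in
  Lemma~\ref{l:paraboloid}. It has at most $2k(MC)^{k+2}\leq n$
  vertices, and $\theta\rho\leq1/2$. By Proposition~\ref{p:tradeoff},
  the largest rank $\ell$ of a left vertex is at least $C^k/2$.
  Therefore
  \begin{align*}
    \log\ell
    &\geq k\Bigl(\frac{\nu-\mu}{k+2}-\mu-1\Bigr)-1\\
    &\geq\nu-\frac{2\nu}{k+2}-2k\mu-\mu-1
     \ \geq\ \nu-6\sqrt{\nu\mu}.
  \end{align*}
  In the last step we used $k\leq\sqrt{\nu/\mu}\leq k+2$ and
  $1\leq\mu\leq\sqrt{\nu\mu}$.
\end{proof}

\begin{corollary}
  For every $0<\varepsilon<1$ and all sufficiently large $n$,
  Theorem~\ref{th:ceiling} becomes false if its hypothesis is replaced
  by $d_ud_v\geq n^{1-\varepsilon}$.
\end{corollary}

\begin{proof}
  Take the graph from Theorem~\ref{th:unequal} with $\rho=2$. Give
  weight $1$ to the right vertices and weight $n^{1-\varepsilon}$ to
  the left vertices.
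\end{proof}

\subsection{Robust conditional disclosure of secrets}\label{s:cds}

A \emph{protocol} for the index predicate on $[N]$ is a family of
jointly distributed random variables: a secret $\sigma$, uniform on a
set with at least two elements, Alice's messages $A_x$ for
$x\subset[N]$, and Bob's messages $B_y$ for $y\in[N]$. We require that
$(A_x,B_y)$ determine $\sigma$ whenever $y\in x$. The protocol is
\emph{private for $t$ messages of Alice} if
\[
  (B_y,A_{x_1},\dots,A_{x_t})\quad\text{is independent of }\sigma
  \qquad\text{whenever }y\notin x_1\cup\dots\cup x_t .
\]
The message sizes are
\[
  \ell:=\max_x\frac{H(A_x)}{H(\sigma)},\qquad
  \rho:=\max_y\frac{H(B_y)}{H(\sigma)} .
\]
We identify the set of secrets with a finite abelian group.

\subsubsection{From protocols to polymatroids}

\begin{lemma}\label{l:cds}
  Suppose that a protocol is private for $t\geq1$ messages of Alice.
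  Then $\ell\geq1$, and for every ordered configuration with
  $|R|\leq N$ and $|L|\leq t$
  \[
    \ell\geq D\cdot\bigl(1-\theta(\rho+1)\bigr).
  \]
\end{lemma}

\begin{proof}
  Identify $R$ with a subset of $[N]$. Let $\sigma'$ be a new uniform
  secret, independent of the whole protocol. Assign to the vertices the
  random variables
  \[
    X_a:=A_{\Gamma(a)}\quad(a\in L),\qquad
    X_b:=(B_b,\ \sigma+\sigma')\quad(b\in R),
  \]
  and let $g(S):=H(X_S|\sigma')/H(\sigma')$, where $X_S$ is the tuple
  of variables assigned to $S$. This is a polymatroid with
  $g(a)\leq\ell$ and $g(b)\leq\rho+1$.

  Let $b\in R$, $a\in\Gamma(b)$ and $U\subset L\setminus\Gamma(b)$. The
  tuples $X_U$ and $X_{U+a}$ are independent of $\sigma'$ by
  construction. By privacy, $(X_U,B_b)$, $\sigma$ and $\sigma'$ are
  mutually independent, so $X_{U+b}$ is independent of $\sigma'$ too.
  On the other hand, $X_{U+a+b}$ determines $\sigma$ and hence
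  $\sigma'$. Expanding in joint entropies gives
  \[
    I(X_a:X_b|X_U,\sigma')=I(X_a:X_b|X_U)+H(\sigma')\geq H(\sigma').
  \]
  Thus $g$ is left-strict, and Proposition~\ref{p:tradeoff} applies.
  The same construction for a single edge $ab$ gives
  $\ell\geq g(a:b|\emptyset)\geq1$.
\end{proof}

\subsubsection{Unrestricted reuse}

\begin{theorem}\label{th:cds}
  A protocol that is private for any number of Alice's messages
  satisfies $\ell(\rho+1)\geq N/40$.
\end{theorem}

\begin{proof}
  Let $M:=\lceil4(\rho+1)\rceil$ and $D:=\lfloor N/(2M-1)\rfloor$. Note
  that $2M-1\leq10(\rho+1)$. If $D=0$, then $N<10(\rho+1)$, and the
  claim follows from $\ell\geq1$. Otherwise apply Lemma~\ref{l:cds} to
  the configuration in Lemma~\ref{l:cube}. It has $|R|\leq N$ and
  $\theta(\rho+1)\leq1/2$, so
  \[
    \ell\geq\frac D2\geq\frac{N}{4(2M-1)}\geq\frac N{40(\rho+1)} .
    \qedhere
  \]
\end{proof}

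The matching protocol is not new. It is a variant of the linear
protocol of \cite{GKW15}, and robustness of such protocols on one side
is used in \cite{ABNP20}. We recall the short verification.

\begin{proposition}\label{p:protocol}
  For every integer $1\leq m\leq N$ there is a linear protocol with
  $\rho\leq m$ and $\ell\leq\lceil N/m\rceil$ that is private for any
  number of Alice's messages.
\end{proposition}

\begin{proof}
  Split $[N]$ into $\lceil N/m\rceil$ blocks of size at most $m$.
  Choose independent uniform keys $K_z$ for all $z\in[N]$ and $K'_J$
  for all blocks $J$. Alice sends
  \[
    \sigma+K'_J+\sum_{z\in J\setminus x}K_z
    \qquad\text{for every block }J .
  \]
  Let $J_y$ be the block containing $y$. Bob sends $K'_{J_y}$ and the
  keys $K_z$ with $z\in J_y\setminus\set y$. If $y\in x$, the referee
  knows every key in Alice's symbol for $J_y$ and recovers $\sigma$.

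  For privacy, add a group element $\gamma$ to $\sigma$, and subtract
  $\gamma$ from $K_y$ and from all $K'_J$ with $J\neq J_y$. This
  permutes the possible tuples of keys. It changes neither $B_y$ nor
  any $A_x$ with $y\notin x$. Hence the joint distribution of these
  messages does not depend on $\sigma$.
\end{proof}

Theorem~\ref{th:cds} and Proposition~\ref{p:protocol} together prove
Theorem~\ref{th:C}.

\subsubsection{Polynomially bounded reuse}

The proof of Theorem~\ref{th:cds} may involve exponentially many
messages. Polynomially many already force almost the same trade-off.

\begin{theorem}
  For every integer $k\geq1$ there is $c_k>0$ such that a protocol that
  is private for $N^{k+2}$ messages of Alice satisfies
  \[
    \ell\cdot(\rho+1)\geq c_k\,N^{k/(k+2)} .
  \]
\end{theorem}

\begin{proof}
  Let $M:=\lceil2(k+2)(\rho+1)\rceil\leq(2k+5)(\rho+1)$, and put
  \[
    x:=\Bigl(\frac N{4kM}\Bigr)^{1/(k+2)},\qquad C:=\lfloor x\rfloor .
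  \]
  We claim that $\ell\geq\frac12(x/2)^k$. For $x<2$ this follows from
  $\ell\geq1$. For $x\geq2$ take the configuration in
  Lemma~\ref{l:paraboloid}. It has $|R|\leq4kMC^{k+2}\leq N$,
  $|L|\leq(kMC)^{k+2}\leq N^{k+2}$ and $\theta(\rho+1)\leq1/2$. So
  Lemma~\ref{l:cds} gives $\ell\geq C^k/2$, which proves the claim.
  Consequently,
  \[
    \ell\geq c_k\Bigl(\frac N{\rho+1}\Bigr)^{k/(k+2)}
    \quad\text{with}\quad
    c_k:=\frac{1}{2^{k+1}\cdot4k(2k+5)} ,
  \]
  and it remains to multiply by $\rho+1\geq1$.
\end{proof}

\end{document}
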